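\documentclass[a4paper,11pt,fleqn]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bB}{\mathcal{B}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}

\keywords{Intrinsic Baire classes, Baire order, $\ell_1$-saturated Banach space}
\subjclass[2020]{46B03, 46B10, 46B15}

\begin{document}

\title{Banach spaces with shifted Baire classes: an elementary construction}
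\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pelczar-Barwacz, Silber and Wawrzycki showed that the intrinsic Baire classes of a Banach space $X$ with a basis can be shifted by one step: some $\ell_1$-saturated space $Y$ with a boundedly complete basis satisfies $Y^{**}_{1+\alpha}\cong Y\oplus X^{**}_\alpha$ for all $\alpha\leqslant\omega_1$. We give a short proof based on a different space $Y$. Its norm is given by one formula, and its properties follow from one averaging argument and one gliding hump argument. The proof works for every nonzero separable $X$ and embeds $X^{**}$ in $Y^{**}$ isometrically.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space, regarded as a subspace of $X^{**}$. For $A\subset X^{**}$ write $\Lim A$ for the set of weak* limits of sequences in $A$. The (intrinsic) \textbf{Baire classes} of $X$, in the sense of Argyros, Godefroy and Rosenthal \cite{AGR}, are
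\[X^{**}_0=X,\qquad X^{**}_\alpha=\Lim\Big(\bigcup_{\beta<\alpha}X^{**}_\beta\Big)\quad\text{for ordinals }\alpha>0.\]
They form an increasing chain of linear subspaces, which is constant from $\omega_1$ on. The \textbf{Baire order} $\ord_\bB(X)$ is the first $\alpha$ with $X^{**}_{\alpha+1}=X^{**}_\alpha$. For instance, $\ell_1$, $c_0$ and $\mathcal{C}([0,1])$ have orders $0$, $1$ and $\omega_1$.

Problems 4 and 5 of \cite{AGR} ask whether a separable space of order $\omega_1$ must be universal, and which other ordinals are orders of separable spaces. Pelczar-Barwacz, Silber and Wawrzycki \cite{PSW} answered the first question in the negative and realized all orders up to $\omega$. Both results come from their Theorem 1.4, which we prove in the following form.

\begin{theorem}\label{main}
Let $X\neq\{0\}$ be a separable Banach space. There are an $\ell_1$-saturated Banach space $Y$ with a boundedly complete basis and a weak*-to-weak* continuous linear isometric embedding $L:X^{**}\to Y^{**}$ such that
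\[Y^{**}_{1+\alpha}=Y\oplus L(X^{**}_\alpha)\quad\text{for every }\alpha\leqslant\omega_1,\]
the direct sum being topological. Consequently $Y^{**}_{1+\alpha}\cong Y\oplus X^{**}_\alpha$ and $\ord_\bB(Y)=1+\ord_\bB(X)$.
\end{theorem}

In \cite{PSW}, which contains the only earlier proof known to us, $X$ is assumed to have a basis and $L$ is an isomorphic embedding. There $Y$ is assembled from infinitely many copies of the Azimi-Hagler space \cite{AH}, by means of a norming set of functionals on a triangular array. The analysis uses the main theorem of \cite{AH}, weak* compactness of the norming set, a classification of its elements, the dominated convergence theorem, weakly unconditionally Cauchy series, and Baire's theorem on points of continuity. The first class and the higher classes are treated separately.

Our proof of Theorem \ref{main} needs none of these tools. The space $Y$ comes with an operator $Q:Y\to X$, and its bounded block sequences are of two kinds. Those we call tight have a subsequence along which $Qy_n$ converges in norm to some $x\in X$, and then $y_n\to Lx$ weak*. Any other can be made to oscillate by a functional annihilated by $L(X^{**})$. This alternative yields bounded completeness, $\ell_1$-saturation, and the identity
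\[\Lim\big(Y+L(A)\big)=Y+L(X+\Lim A),\qquad A\subset X^{**}.\]
Iterating the identity, starting from $A=\{0\}$, gives all the Baire classes of $Y$.

Several ingredients are borrowed. Measuring interval sums of a sequence dense in the unit sphere of $X$ is the idea of Lindenstrauss \cite{Lin}, who built on work of James \cite{James} and combined these sums in the $\ell_2$-norm; see \cite[Section 5]{Fov} for Schlumprecht's version with other unconditional norms. The weights $1/j$, and the method of finding $\ell_1$ in blocks with small interval sums, come from Azimi and Hagler \cite{AH}. Shifted weights, as in our norms $q_N$, appear in Waterman's notion of continuity in $\Lambda$-variation \cite{Wat}. From \cite{PSW} we keep the plan of making unwanted sequences span $\ell_1$, the description of $L$ as an adjoint, and the use of an oscillating functional to extract a weak Cauchy subsequence (Lemmas 3.13 and 3.14 there). The new step is to replace the scalar weights by the norms $p_j$ of \eqref{p}, which detect compactness in $X$.

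Theorem \ref{main} is proved in Section \ref{sec-proof}. Section \ref{sec-cons} recalls how the other main results of \cite{PSW} follow from it.

\subsection*{Basic definitions and notation}

Scalars are real, and $B_X$, $S_X$ are the closed unit ball and the unit sphere of $X$. A space is \textbf{$\ell_1$-saturated} if $\ell_1$ embeds in each of its closed infinite-dimensional subspaces. An \textbf{interval} is a nonempty finite set of consecutive positive integers, and $I<J$ means $\max I<\min J$. In a space with a basis, $P_J$ is the coordinate projection onto $J$; the basis is \textbf{bimonotone} if $\|P_J\|\leqslant1$ for all intervals $J$. A basis $(e_k)_k$ is \textbf{boundedly complete} if every series $\sum_kb_ke_k$ with bounded partial sums converges. A \textbf{block sequence} is a sequence of vectors, possibly zero, supported in intervals $J_1<J_2<\cdots$, respectively.

We use two standard facts about a space with a basis (see \cite[Section 1.a]{LT}).
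\begin{enumerate}[(B1)]
\item A coordinatewise null sequence has a subsequence which differs from a block sequence by a norm null sequence.
\item Every closed infinite-dimensional subspace contains an isomorphic copy of the closed span of some normalized block sequence.
\end{enumerate}

\section{The proof of Theorem \ref{main}}\label{sec-proof}

\subsection{The space $Y$}

Fix a sequence $(u_k)_k$ in $S_X$ each tail of which is dense in $S_X$, and let $E_j=\spn\{u_1,\dots,u_j\}$. Define norms on $X$ by
\begin{equation}\label{p}
p_j(x)=\max\big\{\tfrac1j\|x\|,\ \dist(x,E_j)\big\},\qquad j\in\N.
\end{equation}
Then $\|x\|=p_1(x)\geqslant p_2(x)\geqslant\cdots$ and $p_j(x)\to0$ for every $x\in X$. For $y\in c_{00}$ and an interval $I$ put
\[Qy=\sum_ky(k)u_k,\qquad Q_Iy=\sum_{k\in I}y(k)u_k,\qquad |y|=\sup_I\|Q_Iy\|.\]

\begin{definition}
For $y\in c_{00}$ and $N\in\N$ let
\[q_N(y)=\sup\Big\{\sum_{j=N}^Mp_j(Q_{I_j}y):\ M\geqslant N,\ I_N<\dots<I_M\text{ intervals}\Big\}.\]
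The space $Y$ is the completion of $c_{00}$ under the norm $\|y\|=q_1(y)$.
\end{definition}

Since the $p_j$ decrease, we have $q_1\geqslant q_2\geqslant\cdots$, and the unit vectors satisfy $q_N(e_k)=p_N(u_k)$. Moreover, \emph{if $y$ is supported in an interval $J$, then $q_N(y)$ can be computed using subintervals of $J$ only}. Indeed, intersecting the $I_j$ with $J$, deleting the empty sets and renumbering from $N$ does not decrease the sum. It follows that $\|P_Jy\|\leqslant\|y\|$ for all $y\in c_{00}$, so $(e_k)_k$ is a normalized bimonotone basis of $Y$.

Using a single interval, or splitting off the terms with $j<N$, we obtain
\begin{equation}\label{basic}
\|Qy\|\leqslant|y|\leqslant\|y\|\leqslant N|y|+q_N(y),\qquad \dist(Qy,E_N)\leqslant q_N(y).
\end{equation}
Thus $Q$, $|\cdot|$ and $q_N$ extend continuously to $Y$, and \eqref{basic} holds on $Y$. Finally, an interval contains or misses all but at most two of any given disjoint intervals. Hence, for a block sequence $(y_n)_n$ and a finite set $F\subset\N$,
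\begin{equation}\label{sum}
\Big|\sum_{n\in F}y_n\Big|\leqslant2\max_{n\in F}\|y_n\|+\sum_{n\in F}\|Qy_n\|.
\end{equation}

\subsection{Tight sequences and the operator $L$}

Call a sequence $(y_n)_n$ in $Y$ \textbf{tight} if it is bounded, coordinatewise null, and
\[\lim_{N\to\infty}\limsup_{n\to\infty}q_N(y_n)=0.\]
Tight sequences form a vector space, which contains all norm null sequences and is stable under passing to subsequences. Each $x\in S_X$ is the limit of a subsequence $(u_{k_n})_n$, and then $\lim_nq_N(e_{k_n})=p_N(x)$. Therefore
\begin{equation}\label{lift}
(e_{k_n})_n\text{ is tight and }Qe_{k_n}\to x.
\end{equation}

\begin{lemma}\label{tight}
Let $(y_n)_n$ be tight.
\begin{enumerate}
\item If $|y_n|\to0$, then $\|y_n\|\to0$.
\item The sequence $(Qy_n)_n$ has a norm convergent subsequence.
\item If $\|Qy_n\|\to0$, then $y_n\to0$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
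(1) is immediate from \eqref{basic}.

(2) By \eqref{basic}, for every $\varepsilon>0$ the bounded sequence $(Qy_n)_n$ is eventually within $\varepsilon$ of one of the finite-dimensional spaces $E_N$. So it is totally bounded.

(3) Suppose not. Rescaling, passing to a subsequence and using (B1), we may assume that $(y_n)_n$ is a block sequence in $B_Y$, that $\sum_n\|Qy_n\|\leqslant1$, and that $f(y_n)>2\varepsilon$ for all $n$, where $f\in B_{Y^*}$ and $\varepsilon>0$. After dropping finitely many terms, there is $N$ with $q_N(y_n)<\varepsilon$ for all $n$. Now \eqref{basic} and \eqref{sum} give
\[2\varepsilon m<\|y_1+\dots+y_m\|\leqslant3N+\varepsilon m,\]
which is false for large $m$.
\end{proof}

\begin{proposition}\label{L}
There is a weak*-to-weak* continuous linear isometric embedding $L:X^{**}\to Y^{**}$ with the following properties.
\begin{enumerate}
\item If $(y_n)_n$ is tight and $Qy_n\to x$ in norm, then $y_n\to Lx$ weak*.
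\item $Q^{**}L$ is the identity of $X^{**}$.
\item $\|y\|\leqslant\|y+Lx^{**}\|$ for all $y\in Y$ and $x^{**}\in X^{**}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given $x\in X$, by \eqref{lift} there is a tight sequence $(y_n)_n$ with $Qy_n\to x$, and it can be chosen with $\|y_n\|=\|x\|$. By Lemma \ref{tight}(3), any two tight sequences whose images under $Q$ tend to $x$ differ by a weakly null sequence. This applies in particular to any two subsequences of $(y_n)_n$. So $(y_n)_n$ is weak Cauchy, and its weak* limit $Tx\in Y^{**}$ depends only on $x$. As tight sequences form a vector space, $T$ is linear, and $\|T\|\leqslant1$.

Define $R:Y^*\to X^*$ by $(Rf)(x)=(Tx)(f)$, and put $L=R^*$. Then $L$ is a weak*-to-weak* continuous contraction extending $T$, which gives (1). For $x^*\in X^*$ we have
\[(RQ^*x^*)(x)=\lim_nx^*(Qy_n)=x^*(x).\]
So $RQ^*$ is the identity, and taking adjoints gives (2). Since $\|Q\|\leqslant1$, it follows that $L$ is isometric.

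Finally, let $f\in B_{Y^*}$. Tight sequences are coordinatewise null, so $f\circ P_{[1,m]}\in B_{Y^*}\cap\ker R$. Hence $|f(P_{[1,m]}y)|\leqslant\|y+Lx^{**}\|$ for all $m$, which proves (3).
\end{proof}

\subsection{Block sequences in $Y$}

We turn to the other side of the alternative.

\begin{lemma}\label{hump}
Let $(y_n)_n$ be a bounded block sequence which is not tight. Then there are $\delta>0$ and an infinite set $D\subset\N$ with the following property. For every $(c_n)_n\in[-1,1]^\N$ vanishing off $D$ there is $f\in B_{Y^*}$, annihilated by $L(X^{**})$, such that $f(y_n)=\delta c_n$ for all $n$.

In particular, $(y_n)_{n\in D}$ is equivalent to the unit vector basis of $\ell_1$.
\end{lemma}

\begin{proof}
Let $y_n$ be supported in $J_n$, where $J_1<J_2<\cdots$. As the $q_N$ decrease, there is $\delta>0$ with $\limsup_nq_N(y_n)>\delta$ for every $N$. So we can choose inductively integers $n_1<n_2<\cdots$ and $1=N_1<N_2<\cdots$, and intervals $I_1<I_2<\cdots$, such that
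\[I_j\subset J_{n_i}\ \text{ for }N_i\leqslant j<N_{i+1},\qquad \sigma_i:=\sum_{N_i\leqslant j<N_{i+1}}p_j(Q_{I_j}y_{n_i})>\delta.\]
Put $D=\{n_i:i\in\N\}$ and let $(c_n)_n$ be given. For $N_i\leqslant j<N_{i+1}$, the Hahn-Banach theorem provides $x_j^*\in X^*$ with
\[|x_j^*(\cdot)|\leqslant p_j(\cdot),\qquad x_j^*(Q_{I_j}y_{n_i})=\frac{\delta c_{n_i}}{\sigma_i}\,p_j(Q_{I_j}y_{n_i}).\]
By the definition of the norm, the formula $f(y)=\sum_jx_j^*(Q_{I_j}y)$, $y\in c_{00}$, determines some $f\in B_{Y^*}$. Clearly $f(y_n)=\delta c_n$ for all $n$.

If $k\geqslant\min I_N$, then $f(e_k)$ is either $0$ or $x_j^*(u_k)$ with $j\geqslant N$, so $|f(e_k)|\leqslant p_N(u_k)$. For $x\in S_X$ and $(k_n)_n$ as in \eqref{lift}, Proposition \ref{L}(1) therefore gives
\[|(Lx)(f)|=\lim_n|f(e_{k_n})|\leqslant p_N(x)\quad\text{for every }N.\]
Thus $L(X)$ annihilates $f$. So does $L(X^{**})$, because $X$ is weak* dense in $X^{**}$.

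For the last assertion, taking $c_n$ to be the sign of $b_n$ shows that $\|\sum_nb_ny_n\|\geqslant\delta\sum_n|b_n|$ for every $(b_n)_n\in c_{00}$ supported in $D$.
\end{proof}

\begin{proposition}\label{structure}
The basis $(e_k)_k$ is boundedly complete, and $Y$ is $\ell_1$-saturated.
\end{proposition}

\begin{proof}
Suppose that $\sum_kb_ke_k$ diverges although its partial sums have norm at most $C$. By bimonotonicity we can cut the series into consecutive blocks $y_1,y_2,\dots$ with $\varepsilon\leqslant\|y_n\|\leqslant C$ for some $\varepsilon>0$. We have $|y_n|\to0$. Otherwise there would be $\eta>0$ and intervals $I_1<I_2<\cdots$ with $\|\sum_{k\in I_j}b_ku_k\|>\eta$, and \eqref{p} would give $\eta\sum_j1/j\leqslant C$. By Lemma \ref{tight}(1), $(y_n)_n$ is not tight. Lemma \ref{hump}, with $c_n=1$ on $D$, now shows that $\|y_1+\dots+y_m\|\to\infty$, a contradiction.

For the second claim, by (B2) and Lemma \ref{hump} it suffices to find, in the span of a given normalized block sequence $(y_n)_n$, a bounded block sequence which is not tight. We may assume that $(y_n)_n$ itself is tight. By Lemma \ref{tight}(2) there are $n_1<n_2<\cdots$ such that the vectors $z_i=y_{n_{2i}}-y_{n_{2i-1}}$ satisfy $\sum_i\|Qz_i\|\leqslant1$. Since $1\leqslant\|z_i\|\leqslant2$, bounded completeness implies that every tail of $\sum_iz_i$ has unbounded partial sums. So there are intervals $F_1<F_2<\cdots$ such that the vectors $w_m=\sum_{i\in F_m}z_i$ satisfy $\|w_m\|\to\infty$. But $|w_m|\leqslant5$ by \eqref{sum}. By Lemma \ref{tight}(1), $(w_m/\|w_m\|)_m$ is not tight.
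\end{proof}

\subsection{Baire functionals of $Y$}

\begin{proposition}\label{limits}
For every $A\subset X^{**}$ we have $\Lim(Y+L(A))=Y+L(X+\Lim A)$.
\end{proposition}

\begin{proof}
Let $y\in Y$, $x\in X$, and let $(a_n)_n\subset A$ converge weak* to $a$. Take a tight sequence $(z_n)_n$ with $Qz_n\to x$. Then $y+z_n+La_n\to y+L(x+a)$ weak*, which proves one inclusion.

Conversely, let $y_n+La_n\to y^{**}$ weak*, where $y_n\in Y$ and $a_n\in A$. By the uniform boundedness principle and Proposition \ref{L}(3), $(y_n)_n$ is bounded. Pass to a subsequence which converges coordinatewise. As the basis is boundedly complete, the limit is a vector $y\in Y$. By (B1) we may assume that $\|y_n-y-z_n\|\to0$ for a bounded block sequence $(z_n)_n$. Then
\[z_n+La_n\to y^{**}-y\quad\text{weak*}.\]
The sequence $(z_n)_n$ is tight. Otherwise Lemma \ref{hump} would give $f\in Y^*$ for which $(z_n+La_n)(f)=f(z_n)$ takes each of the values $\delta$ and $-\delta$ infinitely often.

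By Lemma \ref{tight}(2) and Proposition \ref{L}(1), along a further subsequence $z_n\to Lx$ weak* for some $x\in X$. Hence $La_n\to y^{**}-y-Lx$ weak*. Consequently $a_n=Q^{**}La_n$ converges weak* to some $a\in\Lim A$, and $y^{**}=y+L(x+a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{L} and \ref{structure}, $Y$ and $L$ are of the required kind, and $Y+L(X^{**})$ is a topological direct sum. We show by induction that $Y^{**}_{1+\alpha}=Y+L(X^{**}_\alpha)$ for every ordinal $\alpha$. For $\alpha=0$ this is Proposition \ref{limits} with $A=\{0\}$. For $\alpha>0$ put $A=\bigcup_{\beta<\alpha}X^{**}_\beta$. The inductive hypothesis and Proposition \ref{limits} give
\[Y^{**}_{1+\alpha}=\Lim\Big(\bigcup_{\beta<\alpha}Y^{**}_{1+\beta}\Big)=\Lim\big(Y+L(A)\big)=Y+L(X+X^{**}_\alpha)=Y+L(X^{**}_\alpha).\]
In particular $Y^{**}_1\neq Y$, and $Y^{**}_{1+\alpha+1}=Y^{**}_{1+\alpha}$ exactly when $X^{**}_{\alpha+1}=X^{**}_\alpha$. Thus $\ord_\bB(Y)=1+\ord_\bB(X)$.
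\end{proof}

\section{Main consequences}\label{sec-cons}

The two corollaries below, and the way they are deduced, are due to \cite[Section 4 and Proposition 2.3]{PSW}. The only additions are in the second, where $X$ need not have a basis and its copy is isometric.

\begin{corollary}
If $\alpha\leqslant\omega$ or $\alpha=\omega_1$, then some separable $\ell_1$-saturated (hence non-universal) Banach space has Baire order $\alpha$.
\end{corollary}

\begin{proof}
For $\alpha=\omega_1$ use Theorem \ref{main} with $X=\mathcal{C}([0,1])$. Applying the theorem $n$ times, starting from $\ell_1$, gives a space $Y(n)$ of order $n$.

For $\alpha=\omega$ let $W$ be the $\ell_1$-sum of the spaces $Y(n)$, $n\in\N$, with coordinate projections $\pi_n:W\to W$. The second adjoint of an operator maps each Baire class into the class with the same index. As every $Y(n)$ is complemented in $W$, this gives $\ord_\bB(W)\geqslant\omega$. Now let $w^{**}\in W^{**}_{\omega_1}$ and $f\in W^*$, and define $U:W\to\ell_1$ by $Uw=(f(\pi_nw))_n$. Since $\ell_1$ has order $0$, we have $U^{**}w^{**}\in\ell_1$. Evaluating at $(1,1,\dots)\in\ell_\infty$ gives $w^{**}(f)=\sum_n(\pi_n^{**}w^{**})(f)$. So $w^{**}$ is the weak* limit of the vectors $\sum_{n\leqslant m}\pi_n^{**}w^{**}\in W^{**}_m$, and $\ord_\bB(W)=\omega$.

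Suppose that a closed infinite-dimensional subspace $Z\subset W$ contains no copy of $\ell_1$. Then the restrictions of the $\pi_n$ to $Z$ are strictly singular, and so are their finite sums. Hence there are $z_m\in S_Z$ with $\|(\pi_1+\dots+\pi_m)z_m\|\to0$. A subsequence of $(z_m)_m$ is a small perturbation of a disjointly supported normalized sequence, so it spans $\ell_1$, a contradiction.
\end{proof}

\begin{corollary}
Let $X\neq\{0\}$ be separable and $n\in\N$. Some Banach space $Y$ with a boundedly complete basis satisfies $Y^{**}_n=Y^{**}_{n-1}\oplus X'$, where $X'$ is isometric to $X$.
\end{corollary}

\begin{proof}
Theorem \ref{main} covers $n=1$. If $Z$ is separable and $Z^{**}_n=Z^{**}_{n-1}\oplus X'$, then the theorem applied to $Z$ gives $Y^{**}_{n+1}=Y\oplus L(Z^{**}_{n-1})\oplus L(X')=Y^{**}_n\oplus L(X')$.
\end{proof}

\begin{remark}
The two terms in \eqref{p} have different roles. The term $\|x\|/j$ makes the basis boundedly complete. The term $\dist(x,E_j)$ gives Lemma \ref{tight}(2), which prevents sequences in $Y$ from converging to $Lx^{**}$ with $x^{**}\notin X$, and so causes the shift from $\alpha$ to $1+\alpha$. For $X=\R$ the second term vanishes, and $Y$ is the Azimi-Hagler space with weights $1/j$, up to signs of the basis vectors. Thus Section \ref{sec-proof} also reproves the result of \cite{AH} that this space is $\ell_1$-saturated and has codimension one in its first Baire class.
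\end{remark}

\end{document}
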